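\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*)}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\begin{document}

\title[Cycle factors and digraphs of unitary matrices]{Cycle factors\\ and digraphs of unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutin, Rafiey, Severini and Yeo conjectured that every strong s-quadrangular digraph, and in particular the digraph of every irreducible unitary matrix, is Hamiltonian. We do not settle this conjecture, but we prove two relaxations of it for all such digraphs. First, for every $m\ge3$ there is a closed walk visiting each vertex exactly $m$ times. Second, for every laminar family of vertex sets there is a cycle factor crossing all of its members, and hence there is a fractional Hamilton cycle. As an application, we prove the conjecture itself for Kronecker products in which one factor is any strong s-quadrangular digraph and the other is the line digraph of an Eulerian digraph with out-degrees at least three.
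\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and related work}

The zero pattern of a unitary matrix records which transitions a quantum system can make in one step. Orthogonality places evident local restrictions on this pattern, but little is known about the global structure that they force. This paper concerns spanning cycles and closed walks.

The \emph{digraph} of a square matrix $U=(u_{ij})$ has an arc $ij$ whenever $u_{ij}\ne0$. For a set $S$ of vertices of a digraph, let $N_2(S)$ be the set of vertices with at least two in-neighbours in $S$. A non-empty set $S$ is a \emph{$q^+$-set} if each of its vertices has an out-neighbour in $N_2(S)$. A digraph is \emph{s-quadrangular} if $|N_2(S)|\ge|S|$ for every $q^+$-set $S$, and the same holds after all arcs are reversed. The digraph of a unitary matrix is s-quadrangular~\cite{Sev1}.

In 2003 Severini conjectured that a connected undirected graph which is the pattern of a unitary matrix is Hamiltonian~\cite[Conjecture~39]{Sev2}. Gutin, Rafiey, Severini and Yeo proposed the following generalisation.

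\begin{conjecture}[{\cite[Conjecture~1.1]{GRSY}}]\label{conj}
Every strong s-quadrangular digraph is Hamiltonian.
\end{conjecture}

They showed that such a digraph has a cycle factor, and proved the conjecture when all in- and out-degrees are at most three. For undirected graphs they obtained a $2$-factor, and a Hamilton cycle when the maximum degree is at most four. They also singled out a consequence of the conjecture: the Kronecker product of two digraphs of irreducible unitary matrices should be Hamiltonian whenever it is strong. We know of no later progress on Conjecture~\ref{conj}. The same inequality appears in Salia's conjecture on bipartite graphs with the double Hall property, for which see~\cite{BGJNP,CLMSV}.

Two standard relaxations of a Hamilton cycle are a spanning closed walk with few visits to each vertex~\cite{JW}, and a solution of the subtour elimination constraints of the travelling salesman problem. A connected undirected s-quadrangular graph is $1$-tough (this follows from Lemma~\ref{lem:Q}). By Win's theorem~\cite{Win} it therefore has a spanning tree of maximum degree at most three, and so a spanning closed walk with at most three visits to each vertex. This argument uses every edge in both directions and does not apply to digraphs. For digraphs, the usual route to such walks starts from a solution of the subtour constraints and uses thin trees~\cite{AGMOS}, and a proof of the strong thin tree conjecture has recently been announced~\cite{Thin}. Our arguments do not use thin trees.

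\subsection{Overview}

Our main results are collected in the following theorem. Here $B(D)$ is the bipartite graph with two copies $v^+,v^-$ of each vertex $v$ of $D$, and an edge $u^+v^-$ for each arc $uv$.

\begin{theorem}\label{thm:main}
Let $D$ be a strong s-quadrangular digraph with at least two vertices.
\begin{enumerate}
\item\label{m1} The graph $B(D)$ has three perfect matchings, not necessarily distinct, whose union has the same connected components as $B(D)$.
\item\label{m2} For every $m\ge3$, the digraph $D$ has a closed walk visiting each vertex exactly $m$ times.
\item\label{m3} For every laminar family $\mc L$ of non-empty proper subsets of $V(D)$, some cycle factor of $D$ crosses every member of $\mc L$.
\item\label{m4} The digraph $D$ has a fractional Hamilton cycle.
\end{enumerate}
\end{theorem}

Conjecture~\ref{conj} is statement~\ref{m2} with $m=1$. It is also statement~\ref{m3} with the word ``laminar'' removed. We prove neither of these, and our argument does not give~\ref{m2} for $m=2$.

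Part~\ref{m1} is proved in Section~\ref{sec:three}. In Section~\ref{sec:apps} we deduce part~\ref{m2}, obtain Hamilton cycles in Kronecker products, and discuss the limits of the results. Parts~\ref{m3} and~\ref{m4} are proved in Section~\ref{sec:laminar}. The proofs use only the condition on out-neighbours.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. A digraph $D=(V,A)$ is finite and may have loops. The set of out-neighbours of $v$ is $N(v)$, and $N(S)=\bigcup_{v\in S}N(v)$. Directed multigraphs may also have parallel arcs. The words \emph{connected}, \emph{component} and \emph{bridge} always refer to the underlying undirected multigraph, while \emph{strong} means strongly connected. Walks and cycles in digraphs are directed.

A \emph{cycle factor} of $D$ is a permutation $\sigma$ of $V$ with $\sigma(v)\in N(v)$ for all $v$. Cycle factors correspond to perfect matchings of $B(D)$. An arc \emph{crosses} $X\subseteq V$ if exactly one of its ends is in $X$, and $\sigma$ crosses $X$ if $\sigma(X)\ne X$. A family of sets is \emph{laminar} if any two members are disjoint or nested.

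A \emph{fractional Hamilton cycle} is a nonnegative weighting of the arcs such that the arcs with any given tail have total weight $1$, the arcs with any given head have total weight $1$, and the arcs leaving any non-empty proper subset of $V$ have total weight at least~$1$.

The \emph{Kronecker product} $D\otimes D'$ has vertex set $V(D)\times V(D')$, with an arc from $(u,u')$ to $(v,v')$ whenever $uv$ and $u'v'$ are arcs. The vertices of the \emph{line digraph} $L(E)$ of a directed multigraph $E$ are the arcs of $E$, and $ab$ is an arc of $L(E)$ if the head of $a$ is the tail of $b$.

\section{Connected assignments}\label{sec:three}

We begin by putting the hypothesis in the form in which it will be used.

\begin{definition}
A digraph has \emph{property} (Q) if every vertex has an out-neighbour, and $|S|\le|K|$ whenever $S$ and $K$ are sets of vertices such that $N_2(S)\subseteq K$ and every vertex of $S$ has an out-neighbour in $K$.
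\end{definition}

For the digraph of a unitary matrix this is immediate, since the rows indexed by $S$, restricted to the columns in $K$, are nonzero and pairwise orthogonal.

\begin{lemma}\label{lem:Q}
Every strong s-quadrangular digraph with at least two vertices has property \textup{(Q)}. Every digraph with property \textup{(Q)} has a cycle factor.
\end{lemma}

\begin{proof}
Let $S,K$ be as in the definition, and let $S'$ consist of the vertices of $S$ with an out-neighbour in $N_2(S)$. Then $N_2(S')=N_2(S)$, and $S'$ is empty or a $q^+$-set. Hence $|S'|\le|N_2(S)|$. Each vertex of $S\setminus S'$ has an out-neighbour in $K\setminus N_2(S)$, and these out-neighbours are distinct. Thus $|S|\le|K|$. For the second statement, take $K=N(S)$ and apply Hall's theorem.
\end{proof}

\begin{lemma}\label{lem:bridge}
A directed multigraph in which all in-degrees and out-degrees are divisible by $3$ has no bridge.
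\end{lemma}

\begin{proof}
Summing out-degree minus in-degree over one side of a bridge would give $\pm1$.
\end{proof}

For the rest of this section, fix a digraph $D=(V,A)$ with property (Q). We regard three cycle factors as a way for each vertex to send three units to its out-neighbours, so that each vertex receives three. The next definitions describe partial arrangements of this kind with one unit to spare.

\begin{definition}\label{def:system}
Let $M\subseteq K\subseteq V$ with $|M|\le1$, and let $F\subseteq V\times[3]$. An element $e=(v,i)$ of $F$ is a \emph{unit}, and $t(e):=v$ is its \emph{owner}. An owner $v$ and its units are \emph{inner} if $N(v)\subseteq K$, and \emph{outer} otherwise. Let $P$ be a finite set of \emph{nodes}, and let $\alpha\colon t(F)\to P$ and $\beta\colon V\to P$ be any maps. We call $\Sigma=(K,M,F,P,\alpha,\beta)$ a \emph{system} if
\begin{enumerate}[label=(S\arabic*),ref=(S\arabic*)]
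\item\label{s1} $|F|=3|K|-|M|+1$;
\item\label{s2} every inner owner has three units in $F$;
\item\label{s3} if $w\in M$, then $w$ has an in-neighbour in $D$ which is not an inner owner.
\end{enumerate}
The \emph{demand} of a vertex is $3$ on $K\setminus M$, is $2$ on $M$, and is $0$ on $V\setminus K$.
\end{definition}

\begin{definition}
An \emph{assignment} for $\Sigma$ is a map $h\colon F\to V$ such that $h(e)\in N(t(e))$ for all $e$, and every vertex receives at least as many units as its demand. By~\ref{s1}, exactly one vertex $r(h)$ receives more than its demand, and it receives one extra unit. We call $r(h)$ the \emph{surplus vertex}.

Let $\Gamma(h)$ be the directed multigraph on $P$ in which each unit $e$ is an arc from $\alpha(t(e))$ to $\beta(h(e))$. We say that $h$ is \emph{connected} if $\Gamma(h)$ is connected.
\end{definition}

The main step is the following proposition. Its proof counts the pieces left when certain bridges are deleted, an idea familiar from work on spanning trees of small degree~\cite{Win,FR}. The freedom to choose $\beta$ arbitrarily outside $K$ is essential in Steps~4 and~6.

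\begin{proposition}\label{prop:exit}
If a system $\Sigma$ has a connected assignment, then it has a connected assignment $h$ with $r(h)\notin K$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a counterexample with $|K|$ as small as possible. Every connected assignment for $\Sigma$ then takes all its values in $K$.

\step{1}{Let $h$ be an assignment, $w\in K$ and $Z\subseteq h^{-1}(w)$, and suppose that $\Gamma(h)-Z$ is connected. Then there is an assignment $h'$, equal to $h$ on $h^{-1}(w)$, such that $r(h')=w$ and $\Gamma(h')-Z$ is connected.}

We may assume that $r(h)\ne w$. Replace $K$, $M$ and $F$ by $K\setminus\{w\}$, $M\setminus\{w\}$ and $F\setminus h^{-1}(w)$, and identify the two end nodes of each arc in $h^{-1}(w)\setminus Z$. Condition~\ref{s1} still holds. An owner which is inner after this change was inner before it, and sent no unit to $w$. So~\ref{s2} and~\ref{s3} hold as well.

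The restriction of $h$ is a connected assignment for this smaller system. By minimality, the smaller system has a connected assignment with surplus vertex outside $K\setminus\{w\}$. Extend it by sending the units in $h^{-1}(w)$ to $w$. The result is an assignment $h'$ for $\Sigma$ with $\Gamma(h')-Z$ connected. Since $r(h')\in K$, we have $r(h')=w$.

\step{2}{If $h$ is a connected assignment, then every outer unit is a bridge of $\Gamma(h)$.}

Suppose that $e$ is outer and $\Gamma(h)-e$ is connected. Apply Step~1 with $w=h(e)$ and $Z=\{e\}$, and then redirect $e$ to a vertex of $N(t(e))\setminus K$. This gives a connected assignment with surplus vertex outside $K$, a contradiction.

\medskip
From now on, fix a connected assignment $h$, and let $I$ be the set of inner owners. Call the node sets of the components of $\Gamma(h)$ with all outer units deleted the \emph{blocks}. By Step~2, the outer units are the edges of a tree $T$ on the set of blocks. For a block $C$, put
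\[
K_C=K\cap\beta^{-1}(C),\qquad I_C=I\cap\alpha^{-1}(C),\qquad F_C=I_C\times[3],
\]
\[
d_C=|K_C|-|I_C|,\qquad \rho_C=|K_C\cap\{r(h)\}|,\qquad \mu_C=|K_C\cap M|.
\]
The inner units ending in $C$ are exactly those in $F_C$. Hence
\begin{equation}\label{eq:count}
\text{the number of outer units ending in $C$ is } 3d_C+\rho_C-\mu_C .
\end{equation}
In particular $d_C\ge0$. Let $d=\sum_C d_C=|K|-|I|$.

\step{3}{We have $d\ge1$, every leaf $C$ of $T$ has $d_C=0$, and the number of leaves is at least}
\begin{equation}\label{eq:leaves}
d+2-\sum_{C\colon d_C\ge1}\mu_C .
\end{equation}

Suppose that $d=0$. Some vertex $u\notin I$ has an out-neighbour in $K$. Indeed, if $M\ne\emptyset$ this is~\ref{s3}, and if $M=\emptyset$ then $|F|=3|I|+1$, so there is an outer unit. The set $S=I\cup\{u\}$ has $N_2(S)\subseteq N(I)\subseteq K$ and $|S|=|K|+1$, contrary to~(Q). So $d\ge1$.

By~\eqref{eq:count}, a block with $d_C\ge1$ has degree at least $3d_C-\mu_C\ge2$ in $T$. Thus $T$ has an edge, and its leaves have $d_C=0$. The number of leaves is
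\[
2+\sum_{C\colon\deg C\ge2}(\deg C-2)\ \ge\ 2+\sum_{C\colon d_C\ge1}(3d_C-2-\mu_C).
\]
Since $3d_C-2\ge d_C$ in the last sum, this gives~\eqref{eq:leaves}.

\step{4}{Let $C$ be a leaf with $\mu_C=0$, and let $w\in K_C$ have an in-neighbour outside $I_C$. If $\rho_C=1$, suppose also that $w=h(e)$, where $e$ is the outer unit ending in $C$. Then there are a map $g_w\colon F_C\to K$, sending each unit to an out-neighbour of its owner, and a unit $f_w\in F_C$, such that:}
\begin{enumerate}[label=(\roman*)]
\item \emph{$z_w:=g_w(f_w)$ lies in $K\setminus K_C$;}
\item \emph{$g_w$ sends two units to $w$ and three to each other vertex of $K_C$;}
\item \emph{the arcs from $\alpha(t(f))$ to $\beta(g_w(f))$, for $f\in F_C\setminus\{f_w\}$, form a connected multigraph on $C$.}
\end{enumerate}

Let $\beta'$ agree with $\beta$ on $K_C$ and take the constant value $\beta(w)$ elsewhere. Since $d_C=0$, the tuple $(K_C,\{w\},F_C,C,\alpha|_{I_C},\beta')$ is a system. By~\eqref{eq:count}, the restriction of $h$ to $F_C$ is a connected assignment for it. Its surplus vertex is $w$ if $\rho_C=0$, and $r(h)$ if $\rho_C=1$.

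Since $d\ge1$ and $d_C=0$, we have $K_C\ne K$. By minimality, this system has a connected assignment $g_w$ sending one unit $f_w$ to a vertex $z_w\notin K_C$. The owner of $f_w$ is inner for $\Sigma$, so $z_w\in K$. This proves (i) and (ii). Since $\beta'(z_w)=\beta'(w)$, all in-degrees and out-degrees of $\Gamma(g_w)$ are divisible by~$3$. By Lemma~\ref{lem:bridge}, $f_w$ is not a bridge, which proves (iii).

\step{5}{At least $d+1$ leaves $C$ have $\rho_C=0$.}

If no leaf has $\rho_C=1$, this follows from~\eqref{eq:leaves}. Suppose that $C$ is a leaf with $\rho_C=1$. If $\mu_C=1$, then the sum in~\eqref{eq:leaves} vanishes, and there are at least $d+1$ other leaves.

It remains to exclude $\mu_C=0$. In that case the unique outer unit $e$ incident with $C$ ends in $C$. Apply Step~4 with $w=h(e)$, and replace $h$ by $g_w$ on $F_C$. This gives an assignment for $\Sigma$ with surplus vertex $z_w$. In its multigraph, $C$ is connected by (iii), $P\setminus C$ is connected because $C$ is a leaf, and $f_w$ joins these two sets. So $e$ is not a bridge, contrary to Step~2.

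\medskip
Call the leaves with $\rho_C=0$ \emph{ordinary}. By~\eqref{eq:count}, an ordinary leaf $C$ has $\mu_C=0$, and no outer unit ends in it. Hence the unique outer unit $e_C$ incident with $C$ starts in~$C$.

\step{6}{If $C$ is an ordinary leaf, then $K_C=\emptyset$.}

Suppose that $K_C\ne\emptyset$. Let $W$ be the set of vertices of $K_C$ with an in-neighbour outside $I_C$, and choose $g_w$, $f_w$ and $z_w$ as in Step~4 for every $w\in W$. Form a system $\Sigma^*$ from $\Sigma$ as follows. Replace $K$ and $F$ by $K\setminus K_C$ and $F\setminus F_C$, and contract $C$ to a single node~$\gamma$. Then, for each $w\in W$, redefine the value of $\beta$ at $w$ to be $\beta(z_w)$. Condition~\ref{s1} holds since $d_C=\mu_C=0$. Conditions~\ref{s2} and~\ref{s3} hold since every inner owner of $\Sigma^*$ lies in $I\setminus I_C$.

The restriction of $h$ is a connected assignment for $\Sigma^*$. By minimality, $\Sigma^*$ has a connected assignment $h^*$ sending one unit $a$ to a vertex $w\notin K\setminus K_C$. If $w\notin K$, then combining $h^*$ with $h|_{F_C}$ gives a connected assignment for $\Sigma$ with surplus vertex outside $K$. So $w\in K_C$, and $w\in W$ because $t(a)\notin I_C$.

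Combine $h^*$ with $g_w$. The result is an assignment $\tilde h$ for $\Sigma$ with surplus vertex $z_w$. We claim that $\Gamma(\tilde h)-e_C$ is connected, which contradicts Step~2.

By (iii), it suffices to check this after contracting $C$ to $\gamma$ and discarding the units in $F_C\setminus\{f_w\}$. Let $\Gamma^*$ be the multigraph of $h^*$ in the system $\Sigma^*$. No arc of $\Gamma^*$ ends at $\gamma$, and only $e_C$ starts there. Hence $\Gamma^*-\gamma$ is connected. The contracted multigraph of $\tilde h$ differs from $\Gamma^*$ in two ways: the arc $a$ ends at $\gamma$ instead of $\beta(z_w)$, and there is a new arc $f_w$ from $\gamma$ to $\beta(z_w)$. If $a\ne e_C$, then deleting $e_C$ leaves $\Gamma^*-\gamma$ with the arc $a$ subdivided by $\gamma$. If $a=e_C$, it leaves $\Gamma^*-\gamma$ with $\gamma$ attached by $f_w$. Both multigraphs are connected, as claimed.

\step{7}{If $C$ is an ordinary leaf and $j\in N(t(e_C))\setminus K$, then $\beta(j)\in C$.}

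By Step~6 and $d_C=0$, both $K_C$ and $I_C$ are empty. So $C$ consists of a single node, and in any connected assignment $e_C$ is the only arc incident with this node. Apply Step~1 with $w=h(e_C)$ and $Z=\emptyset$, and then redirect $e_C$ to $j$. We obtain an assignment with surplus vertex $j\notin K$. It would be connected if $\beta(j)\notin C$.

\medskip
To finish, let $S$ consist of $I$ and the vertices $t(e_C)$ for all ordinary leaves $C$. The latter are outer owners, and they are distinct since $\alpha(t(e_C))\in C$. By Step~5,
\[
|S|\ge|I|+d+1=|K|+1 .
\]
Every vertex of $S$ has an out-neighbour in $K$. A vertex $j\notin K$ has no in-neighbour in $I$, and by Step~7 it has at most one among the vertices $t(e_C)$. Hence $N_2(S)\subseteq K$, contrary to~(Q).
\end{proof}

\begin{theorem}\label{thm:three}
If $D$ has property \textup{(Q)}, then $B(D)$ has three perfect matchings whose union has the same connected components as $B(D)$.
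\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Q}, $D$ has a cycle factor. Choose cycle factors $\sigma_1,\sigma_2,\sigma_3$ so that the multigraph $H$ with an arc from $v^+$ to $\sigma_i(v)^-$, for each $(v,i)\in V\times[3]$, has the least possible number $c$ of components. Suppose that some edge $u^+v^-$ of $B(D)$ joins different components of $H$.

Let $R$ contain one vertex from each component of $H$ other than that of $v^-$, so that $|R|=c-1$. Put $s=\sigma_1(u)$, and note that $s\ne v$. Redirect the arc indexed by $(u,1)$ from $s^-$ to $v^-$. By Lemma~\ref{lem:bridge}, the resulting multigraph becomes connected when the vertices of $R$ are identified.

Two arcs still end at $s^-$. Let $P$ be obtained from the vertex set of $H$ by identifying the vertices of $R$ and contracting these two arcs. Let $\alpha(x)$ and $\beta(x)$ be the images of $x^+$ and $x^-$ in $P$. Let $F\subseteq V\times[3]$ index the other $3|V|-2$ arcs, and take $K=V\setminus\{s\}$ and $M=\emptyset$. This is a system, and the heads of the arcs define a connected assignment with surplus vertex~$v$.

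By Proposition~\ref{prop:exit}, there is a connected assignment with surplus vertex $s$. Together with the two contracted arcs, it gives a $3$-regular spanning multigraph $H'$ made of edges of $B(D)$, which becomes connected when the vertices of $R$ are identified. Thus $H'$ has at most $c-1$ components. By K\H onig's theorem, $H'$ is the union of three perfect matchings. This contradicts the choice of~$c$.
\end{proof}

\section{Applications, remarks, examples}\label{sec:apps}

\subsection{Closed walks and Kronecker products}

The first application is part~\ref{m2} of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:walk}
Let $D$ be a connected digraph with property \textup{(Q)}, and let $m\ge3$. Then $D$ has a closed walk visiting each vertex exactly $m$ times.
\end{corollary}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be given by Theorem~\ref{thm:three}, and put $\sigma_i=\sigma_1$ for $i>3$. Consider the multigraph on $V$ with an arc from $v$ to $\sigma_i(v)$ for each $v\in V$ and $i\in[m]$. The two ends of any arc of $D$ lie in the same component, so this multigraph is connected. All its in-degrees and out-degrees equal $m$, and an Euler tour is the required walk.
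\end{proof}

Next we prove a case of the assertion on Kronecker products in~\cite{GRSY}. One of the two factors is unrestricted.

\begin{theorem}\label{thm:kron}
Let $D$ have property \textup{(Q)}, and let $E$ be a directed multigraph in which each vertex $x$ has in-degree and out-degree equal to some $m_x\ge3$. If $D\otimes L(E)$ is connected, then it is Hamiltonian.
\end{theorem}

\begin{proof}
Take $\sigma_1,\sigma_2,\dots$ as in the previous proof. Define a directed multigraph $G$ with vertices $(v^+,x)$ and $(v^-,x)$, for $v\in V$ and $x\in V(E)$, and two kinds of arcs. For each $v\in V$ and each arc $a$ of $E$ from $x$ to $y$, there is a \emph{long} arc from $(v^-,x)$ to $(v^+,y)$, labelled $(v,a)$. For each $v\in V$, $x\in V(E)$ and $i\in[m_x]$, there is a \emph{short} arc from $(v^+,x)$ to $(\sigma_i(v)^-,x)$. The vertices $(v^\pm,x)$ have in-degree and out-degree~$m_x$.

Suppose that $D\otimes L(E)$ has an arc from $(u,a)$ to $(v,b)$, and let $x$ be the head of~$a$. By Theorem~\ref{thm:three}, the vertices $(u^+,x)$ and $(v^-,x)$ lie in one component of $G$. So do the long arcs labelled $(u,a)$ and $(v,b)$. Since the product is connected and every vertex of $G$ meets a long arc, $G$ is connected.

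An Euler tour of $G$ alternates between long and short arcs. The labels of its long arcs list every vertex of $D\otimes L(E)$ once, and consecutive labels are joined by an arc of the product.
\end{proof}

Taking $E$ to be a single vertex with $m$ loops gives the following.

\begin{corollary}
If $U$ is an irreducible unitary matrix and $W$ is a unitary matrix of order at least three with no zero entry, then the digraph of $U\otimes W$ is Hamiltonian.
\end{corollary}

More generally, Theorem~\ref{thm:kron} covers every irreducible product $U\otimes W$ of unitary matrices in which $W$ is a permutation matrix times a direct sum of nowhere-zero blocks of order at least three. This is the form of a coined quantum walk with nowhere-zero coins on a graph of minimum degree at least three.

\subsection{Limits of the results}

\begin{example}
It is not enough to impose the hypothesis on pairs of vertices. Take an edge $ab$, join each of $n$ further vertices to both $a$ and $b$, and regard every edge as a pair of opposite arcs. Add a loop at every vertex. Any two vertices now have at least two common out-neighbours and two common in-neighbours, and every arc lies in a cycle factor. However, a spanning closed walk visits $a$ or $b$ at least $n/2$ times.
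\end{example}

\begin{remark}
A bipartite graph with parts $X,Y$, where $|X|\ge2$, has the \emph{double Hall property} if, for every $S\subseteq X$ with $|S|\ge2$, at least $|S|$ vertices have two or more neighbours in $S$. Salia's conjecture asserts that such a graph has a cycle through all of $X$; see~\cite{BGJNP}. If $|X|=|Y|$, then the graph is connected and has the form $B(D)$ for a digraph $D$ with property~(Q). So Theorem~\ref{thm:three} gives three perfect matchings with connected union. Replacing three by two in that theorem would prove Salia's conjecture for $|X|=|Y|$. Our proof needs three in Step~3.
\end{remark}

\begin{example}
The conclusions of Theorem~\ref{thm:main} do not by themselves imply Hamiltonicity. Let $D$ consist of the arcs of the permutations
\[
\sigma=(1\;2\;4)(3\;5)\quad\text{and}\quad\tau=(1\;5)(2\;3\;4).
\]
Then $B(D)$ is a cycle of length ten. So $\sigma$ and $\tau$ are the only cycle factors, $D$ is not Hamiltonian, and conclusions~\ref{m1} and~\ref{m2} hold. An orbit of $\sigma$ and an orbit of $\tau$ are never disjoint or nested, which gives~\ref{m3}. The proof of Corollary~\ref{cor:frac} below then gives~\ref{m4}. This digraph is not s-quadrangular.
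\end{example}

\section{Cycle factors and laminar families}\label{sec:laminar}

Asking for a circulation that crosses only a prescribed collection of cuts is the relaxation used by Svensson~\cite{Sve} for the asymmetric travelling salesman problem. Under property (Q), a single cycle factor suffices for any laminar collection.

\begin{theorem}\label{thm:laminar}
Let $D=(V,A)$ be a connected digraph with property \textup{(Q)}, and let $\mc L$ be a laminar family of non-empty proper subsets of $V$. Then some cycle factor of $D$ crosses every member of $\mc L$.
\end{theorem}

\begin{proof}
Let $\mc L$ be a counterexample with as few members as possible. By Lemma~\ref{lem:Q}, it has a member $X_0$. Choose a cycle factor $\sigma$ crossing all the other members, and an arc $uv$ crossing~$X_0$.

Let $T$ be the tree with node set $\mc L\cup\{V\}$ in which each $X\in\mc L$ is joined to the smallest node properly containing it. For $j\in V$, let $\pi(j)$ be the smallest node containing $j$. The edges of $T$ correspond to the members of $\mc L$, and an arc $ij$ crosses a member exactly when the corresponding edge lies on the path from $\pi(i)$ to $\pi(j)$.

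We give each vertex one unit, and give $u$ an extra one. Formally, put $F=V\cup\{*\}$, with owners $t(j)=j$ for $j\in V$ and $t(*)=u$. For $e\in F$, let $o_e=\pi(t(e))$, and let $T_e$ be the union of the paths in $T$ from $o_e$ to the nodes $\pi(j)$ with $j\in N(t(e))$.

A \emph{state} consists of a \emph{free} unit $e\in F$, a node $x$ of $T_e$ called its \emph{position}, and a bijection $h\colon F\setminus\{e\}\to V$ with $h(f)\in N(t(f))$ for all $f$. The \emph{route} of $e$ is the path from $o_e$ to $x$. The route of $f\ne e$ is the path from $o_f$ to $\pi(h(f))$. A pair $(f,\varepsilon)\in F\times E(T)$ is \emph{used} if $\varepsilon$ lies on the route of $f$. It is \emph{exposed} if $f$ is free and $\varepsilon$ is the last edge of its route.

There are two kinds of moves between states, both reversible. A \emph{slide} moves the position of the free unit $e$ along an edge of $T_e$. A \emph{swap} is available when the position is $\pi(j)$ for some $j\in N(t(e))$. It assigns $e$ to $j$, and makes the unit $h^{-1}(j)$ free at the same position. A swap changes no route.

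For $W\subseteq F\times E(T)$, call a state \emph{$W$-good} if every edge of $T$ belongs to a used pair in $W$. A \emph{$W$-class} is a component of the graph whose vertices are the $W$-good states and whose edges are the moves. Swaps, and slides that lengthen a route, preserve $W$-goodness. The state with free unit $*$, position $\pi(v)$ and bijection $\sigma$ is good for $W=F\times E(T)$. We may therefore choose a set $W$ and a $W$-class $\mc K$ such that
\begin{equation}\label{eq:exposed}
\text{every pair exposed in a state of $\mc K$ belongs to $W$,}
\end{equation}
with $|W|$ as small as possible. Call a pair \emph{rigid} if it is exposed in some state of $\mc K$ and used in all of them.

\step{1}{If $(e,\varepsilon)$ is rigid, then no pair $(f,\varepsilon)$ with $f\ne e$ is exposed in a state of $\mc K$, and no slide within $\mc K$ traverses $\varepsilon$.}

Suppose that $(f,\varepsilon)$, with $f\ne e$, is exposed in some state of $\mc K$. By~\eqref{eq:exposed}, this state is $W'$-good for $W'=W\setminus\{(e,\varepsilon)\}$, which is a proper subset of $W$. Let $\mc K'\subseteq\mc K$ be its $W'$-class. If $(e,\varepsilon)$ were exposed in a state of $\mc K'$, then sliding $e$ back over $\varepsilon$ would give a state of $\mc K'$ not using $(e,\varepsilon)$, contrary to rigidity. So $W'$ and $\mc K'$ satisfy~\eqref{eq:exposed}, contrary to the choice of $W$.

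A slide of a unit $f$ along $\varepsilon$ joins a state exposing $(f,\varepsilon)$ to a state not using this pair. Within $\mc K$, the first state forces $f=e$, and the second then contradicts rigidity.

\medskip
Let $Y$ be the set of positions occurring in $\mc K$. It spans a subtree of $T$. Let $F^*$ be the set of units which are free in some state of $\mc K$. For a state of $\mc K$ with free unit $e$ and bijection $h$, put $K=h(F^*\setminus\{e\})$. Moves within $\mc K$ preserve this set, so it does not depend on the state, and $|K|=|F^*|-1$.

For each $e\in F^*$, choose a state of $\mc K$ in which $e$ is free and, subject to this, has the shortest possible route. Let $x_e$ be the position in that state.

\step{2}{For each $e\in F^*$, the owner $t(e)$ has an out-neighbour in $K$. If $x_e=o_e$, then $N(t(e))\subseteq K$. If $x_e\ne o_e$, then some component $Z_e$ of $T-Y$ contains $o_e$ and all nodes $\pi(j)$ with $j\in N(t(e))\setminus K$. Different units give different components $Z_e$.}

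Let $j\in N(t(e))$ be such that the path from $o_e$ to $\pi(j)$ contains $x_e$. There is at least one such $j$, since $x_e$ lies in $T_e$. We can slide $e$ forward from $x_e$ to $\pi(j)$ and then swap, staying in $\mc K$. Hence $j\in K$. This proves the first two assertions.

Suppose that $x_e\ne o_e$, and let $\varepsilon_e$ be the last edge of the path from $o_e$ to $x_e$. The pair $(e,\varepsilon_e)$ can cease to be used only through a backward slide of $e$ over $\varepsilon_e$, and this would give a shorter route. So the pair is rigid.

Let $Z_e$ be the component of $T-\varepsilon_e$ containing $o_e$. By Step~1, $Y$ is disjoint from $Z_e$. Since $x_e\in Y$, it follows that $Z_e$ is a component of $T-Y$, attached to $Y$ by $\varepsilon_e$. By the first paragraph, it contains $\pi(j)$ for every $j\in N(t(e))\setminus K$. By Step~1 again, the edges $\varepsilon_e$ are distinct, and hence so are the components $Z_e$.

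\step{3}{The units in $F^*$ have distinct owners.}

Otherwise both $*$ and $u$ belong to $F^*$. If $x_*=o_*$, then in the corresponding state the route of $*$ has no edge. The bijection of that state is then a cycle factor crossing every member of $\mc L$, contrary to assumption. So $x_*\ne o_*$ and $o_*\in Z_*$. Since $o_u=o_*\notin Y$, we also have $x_u\ne o_u$. Thus $o_u\in Z_u\cap Z_*$, contrary to Step~2.

\medskip
Let $S=t(F^*)$. By Step~3, $|S|=|K|+1$. By Step~2, every vertex of $S$ has an out-neighbour in $K$, and $N_2(S)\subseteq K$. This contradicts~(Q).
\end{proof}

The standard uncrossing argument now handles all cuts at once, in expectation.

\begin{corollary}\label{cor:frac}
Every connected digraph with property \textup{(Q)} has a fractional Hamilton cycle.
\end{corollary}

\begin{proof}
We may assume that $|V|\ge2$. For a cycle factor $\sigma$ and $X\subseteq V$, let $\delta_\sigma(X)$ be the number of $v\in X$ with $\sigma(v)\notin X$. Then $\delta_\sigma(X)=\delta_\sigma(V\setminus X)$, and
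\begin{equation}\label{eq:sub}
\delta_\sigma(X\cap X')+\delta_\sigma(X\cup X')\le\delta_\sigma(X)+\delta_\sigma(X').
\end{equation}
Fix $v_0\in V$, and let $\mc X$ be the family of non-empty subsets of $V\setminus\{v_0\}$. It suffices to find a probability distribution on cycle factors under which $\delta_\sigma(X)$ has expectation at least $1$ for every $X\in\mc X$. The weight of an arc $ij$ is then the probability that $\sigma(i)=j$.

Suppose that there is no such distribution. By the minimax theorem, there are $\theta<1$ and a probability vector $(y_X)_{X\in\mc X}$ such that
\[
\sum_{X\in\mc X}y_X\delta_\sigma(X)\le\theta\quad\text{for every cycle factor $\sigma$.}
\]
For this $\theta$, such vectors form a compact set. Choose one maximising $\sum_X y_X|X|^2$.

Suppose that two sets $X,X'$ in its support are neither disjoint nor nested. Subtract a small weight from each of them, and add the same weight to each of $X\cap X'$ and $X\cup X'$, both of which lie in $\mc X$. By~\eqref{eq:sub} the constraints are preserved, while $\sum_X y_X|X|^2$ increases. Hence the support is laminar. The cycle factor given by Theorem~\ref{thm:laminar} for this family has $\sum_X y_X\delta_\sigma(X)\ge1$, a contradiction.
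\end{proof}

In view of Lemma~\ref{lem:Q}, the four parts of Theorem~\ref{thm:main} are Theorem~\ref{thm:three}, Corollary~\ref{cor:walk}, Theorem~\ref{thm:laminar} and Corollary~\ref{cor:frac}. In particular, any counterexample to Conjecture~\ref{conj} would have a non-empty subtour elimination polytope containing no integer point.

\end{document}
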